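\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{{\rm Y}_{d,n}(q)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\pos}{\mathrm{p}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{A short construction of the irreducible representations of the Yokonuma--Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chlouveraki and Poulain d'Andecy describing the irreducible representations of the Yokonuma--Hecke algebra $\Y$ by explicit formulas on standard $d$-tableaux. We read a tableau as a word in its nodes, so that all the braid generators act through one operator on pairs of nodes. The defining relations are then checked once, for all tableaux at the same time. Neither the representation theory of the Iwahori--Hecke algebra nor a basis theorem for $\Y$ is assumed.
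\end{abstract}

\maketitle

\section{Introduction}

The Yokonuma--Hecke algebra goes back to Yokonuma's work on finite Chevalley groups \cite{Yo}. In type $A$ it belongs to a family of algebras $\Y$ deforming the group algebra of $(\Z/d\Z)\wr\mathfrak{S}_n$, for which Juyumaya found a basis and a Markov trace \cite{Ju}. The case $d=1$ is the Iwahori--Hecke algebra of type $A$, whose irreducible representations were put in seminormal form by Hoefsmit \cite{Hoe} and Wenzl \cite{We}.

Chlouveraki and Poulain d'Andecy obtained the corresponding result for every $d$ \cite[Proposition 5 and Theorem 1]{ChPA}. To each $d$-partition $\blambda$ of $n$ they attach a representation $V_{\blambda}$, given by explicit formulas, and they show that the $V_{\blambda}$ are irreducible, pairwise non-isomorphic, and exhaust the irreducible representations over $\C(q)$. Following the method of \cite{OV}, they first introduce an affine algebra and determine the spectrum of the Jucys--Murphy elements. They then verify the two kinds of braid relations in nine cases, several of which split further according to which tableaux are standard; the cases with equal positions are taken from Hoefsmit. Completeness comes from Juyumaya's basis and the Robinson--Schensted correspondence. Cui's extension to the affine algebra \cite{Cui} uses the same case division.

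A second route passes through an isomorphism between $\Y$ and a sum of matrix algebras over Iwahori--Hecke algebras, due to Lusztig \cite[\S 34]{Lu} and to Jacon and Poulain d'Andecy \cite{JaPA}; see also \cite{ERH}. This reduces the classification to the case $d=1$. That case must then be proved separately, and its formulas carried across the isomorphism.

Here we prove the whole theorem directly, the case $d=1$ included. We write a standard $d$-tableau as the word of its nodes, and let $g_i$ act on the $i$-th and $(i+1)$-th letters by
\[
\alpha\beta\ \longmapsto\ a_{\alpha\beta}\,\alpha\beta+b_{\alpha\beta}\,\beta\alpha ,
\]
where $b_{\alpha\beta}=0$ if the nodes $\alpha,\beta$ are comparable. This has three effects. Distant generators commute because they act on different letters. Non-standard tableaux never need separate treatment. Finally, the braid relation reduces to $1-uv=(1-u)+u(1-v)$, and the positions of the nodes drop out, because the identities required are trivial unless all positions agree. The classification follows by producing matrix units and comparing dimensions. Besides linear algebra, the only result we quote for the theorem is Matsumoto's lemma.

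The formulas and the statements below are those of \cite{ChPA}; our contribution is the uniform verification and the removal of the preliminary theory. Several ingredients are borrowed. Operators of the above shape are familiar from Jimbo's $R$-matrix \cite{Ji}, and our treatment of the coefficients $b_{\alpha\beta}$ is in the spirit of the seminormal coefficient systems of Hu and Mathas \cite{HuMa}. The identities (\ref{three}) are a scalar form of the associative Yang--Baxter equation, whose link with the quantum one is known; see \cite{Po}. Isolating basis vectors by Jucys--Murphy elements and joining them by transpositions is a classical argument \cite{Mu,Ra}, used for Yokonuma--Hecke algebras in \cite{ChPA,Cui}. The count of tableaux is Stanley's \cite{St}.

Section 2 contains the definitions and three elementary lemmas. In Section 3 we construct the representations (Proposition \ref{rep}) and prove the classification (Theorem \ref{main}). Section 4, which the proof does not need, recovers Juyumaya's basis, the branching rule and the semisimplicity criterion.

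\medskip\noindent
{\bf Notation.} We fix integers $d,n\geq1$, an indeterminate $q$, and an ordering $\xi_1,\dots,\xi_d$ of the $d$-th roots of unity. We set $K:=\C(q)$ and $z:=q-q^{-1}$, and we write $s_i$ for the transposition $(i,i+1)$.

\section{The Yokonuma--Hecke algebra and standard $d$-tableaux}

In this section we bound the dimension of the algebra and collect what we need about tableaux.

\subsection{The algebra $\Y$}
The $\C[q,q^{-1}]$-algebra $\Y$ has generators $g_1,\dots,g_{n-1}$, $t_1,\dots,t_n$ and defining relations
\begin{gather}
g_ig_j=g_jg_i\quad(|i-j|>1),\qquad g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\label{braid}\\
t_it_j=t_jt_i,\qquad t_j^d=1,\qquad t_jg_i=g_it_{s_i(j)},\label{framing}\\
g_i^2=1+z\,e_ig_i,\qquad\text{where }\ e_i:=\frac1d\sum_{s=0}^{d-1}t_i^st_{i+1}^{-s}.\label{quad}
\end{gather}
We write $K\Y$ for $K\otimes_{\C[q,q^{-1}]}\Y$. Matsumoto's lemma \cite[Theorem 1.2.2]{GePf} says that, given (\ref{braid}), the product $g_w:=g_{i_1}\cdots g_{i_r}$ is the same for all reduced expressions $s_{i_1}\cdots s_{i_r}$ of $w\in\mathfrak{S}_n$. We denote the length $r$ by $\ell(w)$.

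\begin{lem}\label{span}
The $d^nn!$ elements $t_1^{k_1}\cdots t_n^{k_n}g_w$, with $0\leq k_j<d$ and $w\in\mathfrak{S}_n$, span $\Y$.
\end{lem}

\begin{proof}
We have $g_ig_w=g_{s_iw}$ if $\ell(s_iw)>\ell(w)$. Otherwise $g_w=g_ig_{s_iw}$, and so $g_ig_w=g_{s_iw}+ze_ig_w$. Together with (\ref{framing}), this shows that the span is a left ideal. It contains $1$.
\end{proof}

\subsection{Standard $d$-tableaux as words}
A \emph{node} is a triple $\alpha=(x,y,k)$ of positive integers with $k\leq d$, pictured in row $x$ and column $y$ of the $k$-th diagram. It has \emph{position} $\pos_\alpha:=k$ and \emph{content} $\cc_\alpha:=q^{2(y-x)}$. We order the nodes by
\[
(x,y,k)\leq(x',y',k')\iff k=k',\ x\leq x',\ y\leq y'.
\]
A \emph{$d$-partition} of $n$ is a set of $n$ nodes that is closed downwards; these form the set $\cP(d,n)$. A node is \emph{addable} to, or \emph{removable} from, a $d$-partition if adding it, or removing it, gives another $d$-partition.

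A \emph{$d$-tableau} of shape $\blambda\in\cP(d,n)$ is a numbering of the nodes of $\blambda$ by $1,\dots,n$. We identify it with the word $\cT=\theta_1\theta_2\cdots\theta_n$, where $\theta_i$ is the node numbered $i$. It is \emph{standard} if $\theta_i<\theta_j$ implies $i<j$, or equivalently if the letters of every prefix form a $d$-partition. Let $\cT^{s_i}$ be the word obtained by exchanging $\theta_i$ and $\theta_{i+1}$. For standard $\cT$,
\begin{equation}\label{swap}
\cT^{s_i}\text{ is standard}\iff\theta_i\text{ and }\theta_{i+1}\text{ are incomparable}.
\end{equation}

\begin{lem}\label{words}
Let $\cT=\theta_1\cdots\theta_n$ and $\cS=\theta'_1\cdots\theta'_n$ be standard $d$-tableaux.
\begin{enumerate}[{\rm (a)}]
\item If $0<j-i\leq2$, then $\theta_i$ and $\theta_j$ differ in position or in content.
\item If $\theta_i$ and $\theta_{i+1}$ have the same position, then they are comparable if and only if the quotient of their contents is $q^{\pm2}$.
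\item If $\cS\neq\cT$, then for some $j$ the nodes $\theta_j$ and $\theta'_j$ differ in position or in content.
\item If $\cS$ and $\cT$ have the same shape, then they are joined by a sequence of exchanges of consecutive letters that passes only through standard $d$-tableaux.
\end{enumerate}
\end{lem}

\begin{proof}
We use two observations. First, of two incomparable nodes with the same position, one is strictly above and strictly to the right of the other, so their values of $y-x$ differ by at least $2$. Second, any node $\gamma$ with $\theta_i<\gamma<\theta_j$ occurs in $\cT$ between $\theta_i$ and $\theta_j$.

(a) Suppose that $i<j$ and that $\theta_i,\theta_j$ have the same position and the same value of $y-x$. Then the right and the lower neighbour of $\theta_i$ both lie strictly between them, so $j-i\geq3$.

(b) If the nodes are comparable, nothing lies between them, so $\theta_{i+1}$ is the right or the lower neighbour of $\theta_i$. If they are not, the first observation applies.

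(c) Take the least $j$ with $\theta_j\neq\theta'_j$. These two nodes are addable to the same $d$-partition, so they are incomparable, and the first observation applies.

(d) If $\cS\neq\cT$, some two consecutive letters of $\cT$ occur in the opposite order in $\cS$. They are therefore incomparable. Exchanging them keeps $\cT$ standard and reduces the number of pairs of nodes that $\cS$ and $\cT$ order differently.
\end{proof}

\begin{lem}\label{count}
If $f_{\blambda}$ is the number of standard $d$-tableaux of shape $\blambda$, then $\sum_{\blambda\in\cP(d,n)}f_{\blambda}^2=d^nn!$.
\end{lem}

\begin{proof}
On the free abelian group generated by all $d$-partitions, let $U\bmu$ (respectively $D\bmu$) be the sum of the $d$-partitions obtained from $\bmu$ by adding (respectively removing) a node. A $d$-partition $\bnu\neq\bmu$ has the same coefficient in $DU\bmu$ as in $UD\bmu$, since the only possible intermediate steps are $\bmu\cup\bnu$ and $\bmu\cap\bnu$, and both are $d$-partitions. Each of the $d$ diagrams of $\bmu$ has one more addable node than removable nodes. Hence $DU-UD=d$, which gives $DU^n\varnothing=nd\,U^{n-1}\varnothing$ and then $D^nU^n\varnothing=d^nn!\,\varnothing$. On the other hand, $U^n\varnothing=\sum f_{\blambda}\blambda$ and $D^n\blambda=f_{\blambda}\varnothing$.
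\end{proof}

\section{Representations of the Yokonuma--Hecke algebra}

In this section we express the formulas of \cite{ChPA} through an operator on pairs of nodes, check the defining relations, and classify the irreducible representations.

\subsection{The formulas}
For $\blambda\in\cP(d,n)$, let $V_{\blambda}$ be the $K$-vector space with basis $\{\bv_{\cT}\}$ indexed by the standard $d$-tableaux of shape $\blambda$. For such a tableau $\cT$, write $\pos_j$ and $\cc_j$ for the position and the content of its $j$-th letter. The formulas in question are
\begin{equation}\label{formulas}
t_j\bv_{\cT}=\xi_{\pos_j}\bv_{\cT},\qquad
g_i\bv_{\cT}=
\begin{cases}
\bv_{\cT^{s_i}}&\text{if }\pos_i\neq\pos_{i+1},\\[0.5em]
\dfrac{z\,\cc_{i+1}}{\cc_{i+1}-\cc_i}\,\bv_{\cT}+\dfrac{q\cc_{i+1}-q^{-1}\cc_i}{\cc_{i+1}-\cc_i}\,\bv_{\cT^{s_i}}&\text{if }\pos_i=\pos_{i+1},
\end{cases}
\end{equation}
where $\bv_{\cT^{s_i}}$ is read as $0$ if $\cT^{s_i}$ is not standard. The denominators are non-zero by Lemma \ref{words}(a).

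\subsection{An operator on pairs of nodes}
For nodes $\alpha,\beta$, let $\delta_{\alpha\beta}$ be $1$ if $\pos_\alpha=\pos_\beta$ and $0$ otherwise, and set
\[
a_{\alpha\beta}:=
\begin{cases}
\dfrac{z\,\cc_\beta}{\cc_\beta-\cc_\alpha}&\text{if }\pos_\alpha=\pos_\beta,\ \cc_\alpha\neq\cc_\beta,\\[0.7em]
0&\text{otherwise,}
\end{cases}
\qquad
b_{\alpha\beta}:=
\begin{cases}
1&\text{if }\pos_\alpha\neq\pos_\beta,\\
0&\text{if $\alpha,\beta$ are comparable},\\
a_{\alpha\beta}+q^{-1}&\text{otherwise.}
\end{cases}
\]
Let $N$ be the $K$-vector space with the nodes as a basis, so that $N^{\otimes n}$ has the words of length $n$ as a basis. We let $t_j$ act on the $j$-th factor by $\alpha\mapsto\xi_{\pos_\alpha}\alpha$, and $g_i$ on the factors $i$ and $i+1$ by
\begin{equation}\label{local}
\alpha\beta\ \longmapsto\ a_{\alpha\beta}\,\alpha\beta+b_{\alpha\beta}\,\beta\alpha .
\end{equation}
Then $e_i$ multiplies a word by $\delta_{\alpha\beta}$, where $\alpha,\beta$ are its letters in places $i,i+1$.

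We identify $V_{\blambda}$ with the span of the standard words of shape $\blambda$. By (\ref{swap}), and because $b_{\alpha\beta}=0$ for comparable nodes, this subspace is stable under our operators. They act on it exactly by (\ref{formulas}), since
\begin{equation}\label{shift}
\frac{z\,\cc_\beta}{\cc_\beta-\cc_\alpha}+q^{-1}=\frac{q\cc_\beta-q^{-1}\cc_\alpha}{\cc_\beta-\cc_\alpha}.
\end{equation}

\begin{lem}\label{identities}
\begin{enumerate}[{\rm (a)}]
\item If $\alpha,\beta$ are consecutive letters of a standard $d$-tableau, then
\begin{equation}\label{two}
a_{\alpha\beta}+a_{\beta\alpha}=z\,\delta_{\alpha\beta},\qquad b_{\alpha\beta}b_{\beta\alpha}=1+a_{\alpha\beta}a_{\beta\alpha}.
\end{equation}
Moreover, $b_{\alpha\beta}\neq0$ if they are incomparable.
\item If $1,2,3$ stand for three consecutive letters of a standard $d$-tableau, then
\begin{equation}\label{three}
a_{12}a_{23}+a_{21}a_{13}=a_{13}a_{23},\qquad a_{12}a_{23}+a_{32}a_{13}=a_{12}a_{13}.
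\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) This is clear if the positions differ. If they agree, the contents differ by Lemma \ref{words}(a), so $a_{\alpha\beta}+a_{\beta\alpha}=z$. It follows that
\[
(a_{\alpha\beta}+q^{-1})(a_{\beta\alpha}+q^{-1})=1+a_{\alpha\beta}a_{\beta\alpha}.
\]
By (\ref{shift}) and Lemma \ref{words}(b), the left-hand side vanishes exactly when $\alpha,\beta$ are comparable. So it always equals $b_{\alpha\beta}b_{\beta\alpha}$, and it is non-zero for incomparable nodes.

(b) Every product in (\ref{three}) vanishes unless the three positions agree. If they do, the contents are distinct by Lemma \ref{words}(a). With $u:=\cc_1/\cc_2$ and $v:=\cc_2/\cc_3$ we have
\[
a_{12}=\frac{z}{1-u},\quad a_{23}=\frac{z}{1-v},\quad a_{13}=\frac{z}{1-uv},\quad a_{21}=-u\,a_{12},\quad a_{32}=-v\,a_{23}.
\]
After clearing denominators, (\ref{three}) reads $(1-uv)-u(1-v)=1-u$ and $(1-uv)-v(1-u)=1-v$.
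\end{proof}

\begin{prop}\label{rep}
The formulas $(\ref{formulas})$ make $V_{\blambda}$ a representation of $K\Y$.
\end{prop}

\begin{proof}
Operators on disjoint sets of tensor factors commute. This gives the first relation in (\ref{braid}), and the relations $t_it_j=t_jt_i$ and $t_jg_i=g_it_j$ for $j\neq i,i+1$. Clearly $t_j^d=1$. The relations $t_ig_i=g_it_{i+1}$ and $t_{i+1}g_i=g_it_i$ hold because the second term of (\ref{local}) exchanges the two letters, while the first is zero unless they have the same position.

We check the two remaining relations on a standard word, displaying only the letters that move. By (\ref{two}),
\[
g_i^2(\alpha\beta)=(a_{\alpha\beta}^2+b_{\alpha\beta}b_{\beta\alpha})\,\alpha\beta+(a_{\alpha\beta}+a_{\beta\alpha})\,b_{\alpha\beta}\,\beta\alpha
=\alpha\beta+z\,\delta_{\alpha\beta}\,g_i(\alpha\beta),
\]
which is (\ref{quad}). Next, call $1,2,3$ the letters in places $i,i+1,i+2$. Applying (\ref{local}) three times gives the following coefficients.
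\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{word}&g_ig_{i+1}g_i(123)&g_{i+1}g_ig_{i+1}(123)\\ \hline
123&a_{12}^2a_{23}+b_{12}b_{21}a_{13}&a_{12}a_{23}^2+b_{23}b_{32}a_{13}\\
213&b_{12}(a_{12}a_{23}+a_{21}a_{13})&b_{12}a_{13}a_{23}\\
132&b_{23}a_{12}a_{13}&b_{23}(a_{12}a_{23}+a_{32}a_{13})\\
231&b_{12}b_{13}a_{23}&b_{12}b_{13}a_{23}\\
312&a_{12}b_{13}b_{23}&a_{12}b_{13}b_{23}\\
321&b_{12}b_{13}b_{23}&b_{12}b_{13}b_{23}
\end{array}
\]
The two columns are identical in the last three rows, and they agree in the second and third rows by (\ref{three}). By (\ref{two}), the entries of the first row are
\[
a_{13}+a_{12}(a_{12}a_{23}+a_{21}a_{13})\qquad\text{and}\qquad a_{13}+a_{23}(a_{12}a_{23}+a_{32}a_{13}),
\]
and by (\ref{three}) both equal $a_{13}+a_{12}a_{13}a_{23}$.
\end{proof}

\subsection{Irreducibility and completeness}
The representations just constructed define a homomorphism
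\[
\rho\colon K\Y\longrightarrow\prod_{\blambda\in\cP(d,n)}\End_K(V_{\blambda}).
\]

\begin{thm}\label{main}
The homomorphism $\rho$ is an isomorphism. In particular:
\begin{enumerate}[{\rm (a)}]
\item $V_{\blambda}\cong V_{\bmu}$ only if $\blambda=\bmu$;
\item each $V_{\blambda}$ is irreducible;
\item every irreducible representation of $K\Y$ is isomorphic to some $V_{\blambda}$.
\end{enumerate}
\end{thm}

\begin{proof}
We work on $V:=\bigoplus_{\blambda}V_{\blambda}$. Let $C_j$ be the operator multiplying a standard word by the content of its $j$-th letter. If $\alpha,\beta$ are the letters in places $i,i+1$, then
\begin{align*}
g_iC_i(\alpha\beta)&=\cc_\alpha a_{\alpha\beta}\,\alpha\beta+\cc_\alpha b_{\alpha\beta}\,\beta\alpha,\\
C_{i+1}(g_i-ze_i)(\alpha\beta)&=\cc_\beta(a_{\alpha\beta}-z\delta_{\alpha\beta})\,\alpha\beta+\cc_\alpha b_{\alpha\beta}\,\beta\alpha.
\end{align*}
These are equal by the definition of $a_{\alpha\beta}$ and Lemma \ref{words}(a). Multiplying on the right by $g_i$ and using (\ref{quad}), we get $g_iC_ig_i=C_{i+1}$. Since $C_1=1$, all the $C_j$ lie in the image of $\rho$.

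By Lemma \ref{words}(c), any two basis vectors of $V$ have different eigenvalues for one of the diagonal operators $t_j$, $C_j$. By Lagrange interpolation, the image of $\rho$ therefore contains the projection $E_{\cT}$ onto each basis vector $\bv_{\cT}$. When $\cT^{s_i}$ is standard, the operator $E_{\cT^{s_i}}\,\rho(g_i)\,E_{\cT}$ is a non-zero multiple of the matrix unit $\bv_{\cT}\mapsto\bv_{\cT^{s_i}}$, by Lemma \ref{identities}(a). By Lemma \ref{words}(d), products of these give all the matrix units of each $\End_K(V_{\blambda})$. So $\rho$ is surjective.

The source of $\rho$ has dimension at most $d^nn!$ by Lemma \ref{span}, and its target has dimension $d^nn!$ by Lemma \ref{count}. Hence $\rho$ is bijective. Statements (a)--(c) now follow from the description of the simple modules of a product of matrix algebras.
\end{proof}

\section{Some consequences}

In this section we deduce further results of \cite{Ju} and \cite{ChPA} from the proof above.

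\subsection{Basis, Jucys--Murphy elements and branching}
The Jucys--Murphy elements of \cite{ChPA} are $t_1,\dots,t_n$ together with $J_1:=1$ and $J_{i+1}:=g_iJ_ig_i$.

\begin{cor}\label{cons}
\begin{enumerate}[{\rm (a)}]
\item The elements in Lemma $\ref{span}$ form a $\C[q,q^{-1}]$-basis of $\Y$.
\item We have $J_j\bv_{\cT}=\cc_j\bv_{\cT}$, and the Jucys--Murphy elements generate a maximal commutative subalgebra of $K\Y$.
\item For $n\geq2$, the restriction of $V_{\blambda}$ to $K{\rm Y}_{d,n-1}(q)$ is $\bigoplus_\theta V_{\blambda\setminus\{\theta\}}$, where $\theta$ runs over the removable nodes of $\blambda$.
\end{enumerate}
\end{cor}

\begin{proof}
The elements in (a) span $\Y$, and they are linearly independent because $\dim K\Y=d^nn!$. For (b), we saw that $\rho(J_j)=C_j$, and that the $t_j$ and $C_j$ generate all diagonal operators. For (c), group the standard words by their last letter.
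\end{proof}

\subsection{The semisimplicity criterion}
For $\bar q\in\C\setminus\{0\}$, let ${\rm Y}_{d,n}(\bar q)$ be the $\C$-algebra obtained by specialising $q$ to $\bar q$. Recall the Poincar\'e polynomial
\[
P(q):=\sum_{w\in\mathfrak{S}_n}q^{2\ell(w)}=\prod_{m=1}^n(1+q^2+\dots+q^{2(m-1)}).
\]

\begin{cor}
The algebra ${\rm Y}_{d,n}(\bar q)$ is split semisimple if and only if $P(\bar q)\neq0$.
\end{cor}

\begin{proof}
Suppose that $P(\bar q)\neq0$. If $\bar q^2=1$, we have the group algebra of $(\Z/d\Z)\wr\mathfrak{S}_n$. Otherwise $\bar q^{2m}\neq1$ for $1\leq m\leq n$, and we claim that the proof of Theorem \ref{main} applies over $\C$. Apart from $z\neq0$, it uses that $q$ is an indeterminate only in Lemma \ref{words}. There we need $q^{2r}\neq1$ in (a) and (c), and $q^{2(r\pm1)}\neq1$ in (b), for non-zero exponents, where $r$ is the difference of the values of $y-x$ at two nodes of one diagram. In (a) and (b) these nodes lie in a $d$-partition of $n$, so $|r|\leq n-1$. In (c) they lie in one of size at most $n+1$, so $|r|\leq n$. This proves the claim.

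Suppose now that $P(\bar q)=0$. Put $F:=\sum_{0\leq k_j<d}t_1^{k_1}\cdots t_n^{k_n}$ and $h:=F\sum_w\bar q^{\,\ell(w)}g_w$. By Corollary \ref{cons}(a), $h\neq0$. We have $t_jF=F$ and $g_iF=Fg_i$, whence $g_iF(1+\bar qg_i)=\bar qF(1+\bar qg_i)$. Pairing $w$ with $s_iw$ in the sum, we get $g_ih=\bar qh$; also $t_jh=h$. Thus $\C h$ is a non-zero left ideal, and $h^2=d^nP(\bar q)\,h=0$. So the algebra is not semisimple.
\end{proof}

\end{document}
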